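\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{introex}{Example}
\numberwithin{equation}{theorem}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\NE{\operatorname{NE}}
\def\Prim{\operatorname{Prim}}
\def\Mov{\operatorname{Mov}}
\def\cone{\operatorname{cone}}
\def\supp{\operatorname{supp}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}
\title[Primitive relations and the Mori cone]
{On primitive relations and the Mori cone\\ of a complete toric variety}
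\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mori cone of a projective simplicial toric variety is generated by
its primitive relations. Cox and von Renesse conjectured that
projectivity is not needed for this. We disprove the conjecture:
complete counterexamples exist precisely when the dimension and the
Picard number are both at least three. We also determine what remains
true for effective divisor classes. For these, primitive relations
detect ampleness in every dimension, and they detect nefness up to
dimension three, but not beyond.
\end{abstract}

\maketitle

\section*{Introduction}

Primitive collections, introduced by Batyrev~\cite{Ba1}, are a standard
tool in the classification and the birational geometry of toric
varieties. A primitive collection of a complete simplicial fan is a
minimal set of ray generators that does not generate a cone of the fan.
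Expressing the sum of its members in the generators of the cone
containing this sum gives a linear relation, called a primitive
relation. It may be read as a curve class on the associated toric
variety~$X$. These classes generate a subcone $\Prim(X)$ of the Mori
cone $\NE(X)$, and for projective $X$ one has
$$
\Prim(X) \; = \; \NE(X).
$$
Equivalently, a divisor is nef as soon as it has nonnegative degree on
all primitive relations. Batyrev stated this in the smooth case,
referring to Oda and Park~\cite{OdPa} and to Reid~\cite{Re}. Cox and
von Renesse~\cite{CoRe} gave a complete proof, valid for quasiprojective
toric varieties whose fan has convex support of full dimension.

Neither side of the equality refers to an ample divisor, and the
paper~\cite{CoRe} ends with the conjecture that quasiprojectivity can be
dropped. In the present article we show that this is false, already for
complete simplicial fans. Here is the smallest case.

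\begin{introex}
With indices in $\ZZ/3$, consider the vectors
$$
u_i \; := \; e_i, \qquad w_i \; := \; -e_i-e_{i+1}
$$
in $\ZZ^3$. The eight cones generated by one vector from each pair
$\{u_i,w_i\}$ are the maximal cones of a complete fan. Let $X_1$ be its
toric variety. The three pairs are the only primitive collections, and
their relations are
$$
u_i+w_i \; = \; w_{i+1}+u_{i+2}.
$$
Thus the canonical divisor has degree zero on every primitive relation.
It is not nef, since it has degree $-3$ on the effective class
$u_1+w_1+u_2=0$.
\end{introex}

The fan itself is classical. It is the cyclic triangulation of the
boundary of a prism that underlies Sch\"onhardt's polyhedron~\cite{Sc},
and blowing up the singular point of $X_1$ gives the smooth
nonprojective threefold of~\cite[Section~2.3]{Od}. Chen, Fu and
Hwang~\cite{ChFuHw} used that threefold to show that another result of
Batyrev, the existence of a primitive collection with sum zero, depends
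on projectivity. Our first result gives the exact range in which the
description of the Mori cone fails, see Theorem~\ref{main}.

\begin{introthm}
The equality $\Prim(X)=\NE(X)$ holds for all complete simplicial toric
varieties of dimension $n$ and Picard number $\rho$ if and only if
$n\le 2$ or $\rho\le 2$. For every $n\ge 3$ there is a counterexample
with $\rho=3$ whose only singularity is one point of type
$\frac12(1,\ldots,1)$.
\end{introthm}

In the above example the primitive relations lie in a hyperplane. One
might hope that this degeneracy is the only problem, and that a divisor
of strictly positive degree on all primitive relations is still ample.
This is not so.

\begin{introex}[Continued]
Twisting the prism further, one obtains a complete toric threefold $X_2$
with the same primitive collections and the relations
$$
u_i+w_i \; = \; 2w_{i+1}+2u_{i+2}.
$$
Now $\Prim(X_2)$ is a pointed cone of full dimension, and the canonical
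divisor is positive on its generators. Nevertheless $\NE(X_2)$ is the
whole space of curve classes, see Proposition~\ref{twisted}.
\end{introex}

In both examples the offending divisor is not effective. Effectivity is
an obvious necessary condition for nefness on a complete toric variety,
so it is natural to add it as a hypothesis. Our second result says how
much this repairs, see Theorem~\ref{effective} and
Example~\ref{fourfold}.

\begin{introthm}
Let $X$ be a complete simplicial toric variety of dimension $n$, and let
$D$ be an effective divisor class on $X$.
\begin{enumerate}
\item If $D$ is positive on all primitive relations, then $D$ is ample.
\item If $n\le 3$ and $D$ is nonnegative on all primitive relations,
then $D$ is nef.
\end{enumerate}
The second statement fails in every dimension $n\ge 4$, even for
$D=-K_X$.
\end{introthm}

In the last section we apply this to the usual criteria for a toric
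variety to be Fano or weak Fano. All our counterexamples are singular,
which the conjecture allows. We do not decide whether
$\Prim(X)=\NE(X)$ holds for every smooth complete~$X$.

\tableofcontents

\section{Normal forms and primitive relations}
\label{sec:1}

In this section we describe the Mori cone in a form that makes no use of
projectivity, and we provide a way of raising the dimension of an
example. Our general reference for toric varieties is~\cite{CLS}.

We first fix the notation. Let $N$ be a lattice of rank $n\ge 1$, let
$v_1,\ldots,v_r\in N$ be primitive vectors, and consider the linear map
$$
\pi\colon \RR^r \to N_\RR, \qquad m \mapsto m_1v_1+\ldots+m_rv_r.
$$
We write $m\ge 0$ if all coordinates of $m$ are nonnegative, and $e_I$
for the indicator vector of a subset $I\subset\{1,\ldots,r\}$. Let
$\Delta$ be a simplicial complex with vertex set $\{1,\ldots,r\}$. Its
members are called {\em faces}.

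\begin{lemma}
\label{fanchar}
The following statements are equivalent.
\begin{enumerate}
\item There is a complete simplicial fan $\Sigma$ with ray generators
$v_1,\ldots,v_r$ whose cones are the $\cone(v_i;\; i\in I)$, where
$I\in\Delta$.
\item For every $x\in N_\RR$ there is precisely one $\nu(x)\ge 0$ in
$\RR^r$ such that $\pi(\nu(x))=x$ holds and $\supp\nu(x)$ is a face.
\end{enumerate}
\end{lemma}

\begin{proof}
In a complete simplicial fan every point lies in the relative interior
of precisely one cone, and the generators of this cone are linearly
independent. This gives~(ii). Conversely, existence in~(ii) says that
the cones cover $N_\RR$. Uniqueness says that the generators of each
cone are linearly independent and that the cones of $I$ and $J$ meet in
the cone of $I\cap J$.
\end{proof}

From now on we assume these conditions and denote by $X$ the toric
variety of~$\Sigma$. Its Picard number is $\rho=r-n$. We call $\nu(x)$
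the {\em normal form\/} of $x$.

Let us recall the necessary facts from~\cite[Chapter~6]{CLS}. The space
of real curve classes is $N_1(X)=\ker(\pi)$. Any $a\in\RR^r$ defines a
real divisor $D_a=\sum a_iD_i$, where $D_i$ is the invariant prime
divisor belonging to $v_i$, and we have $D_a\cdot c=\bangle{a,c}$ for
$c\in N_1(X)$. The class of $D_a$ does not change if we replace $a_i$ by
$a_i-\ell(v_i)$ for a linear form $\ell$ on $N_\RR$. A class is
{\em effective\/} if it has a representative with $a\ge 0$.

The Mori cone $\NE(X)$ is generated by the finitely many invariant
curves. The divisor $D_a$ is nef, respectively ample, if and only if it
is nonnegative, respectively positive, on all these curves. Moreover,
$D_a$ is nef if and only if the piecewise linear function
$$
\varphi_a(x) \; := \; \bangle{a,\nu(x)}
$$
is convex, that is, subadditive. Such a function dominates a linear
form, and so every nef class is effective.

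\begin{definition}
To any $m\ge 0$ in $\RR^r$ we associate the class
$$
c(m) \; := \; m-\nu(\pi(m)) \; \in \; N_1(X).
$$
A {\em primitive collection\/} is a minimal non-face $P$ of $\Delta$,
and its {\em primitive relation\/} is $r_P:=c(e_P)$. We denote by
$\Prim(X)\subset N_1(X)$ the cone generated by all $r_P$.
\end{definition}

Note that $c(m)=0$ holds if and only if $\supp(m)$ is a face. The
condition $D_a\cdot r_P\ge 0$ is the inequality
$\varphi_a(\sum_{i\in P}v_i)\le\sum_{i\in P}\varphi_a(v_i)$.

\begin{lemma}
\label{mori}
The cone $\NE(X)$ is generated by the classes $c(m)$, where $m\ge 0$. A
divisor is ample if and only if it is positive on every nonzero $c(m)$.
\end{lemma}

\begin{proof}
If $D_a$ is nef, then subadditivity gives
$\varphi_a(\pi(m))\le\bangle{a,m}$, which means $D_a\cdot c(m)\ge 0$. By
duality, $c(m)$ lies in $\NE(X)$.

Conversely, an invariant curve corresponds to a common facet of two
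maximal cones. Its class is a relation $c$ among the $n+1$ generators of
these cones, with positive coefficients at the two generators outside
the facet. Write $c=c^+-c^-$ with $c^\pm\ge 0$ of disjoint supports.
Then $\supp(c^-)$ is a face, and hence $c=c(c^+)$. Both assertions
follow.
\end{proof}

The following fact is known. Its proof uses the description of a fan by
a collection of pairwise overlapping cones of divisor classes,
see~\cite{BeHa} and~\cite[Sections~1 and~3]{ArHa}.

\begin{lemma}
\label{ranktwo}
If $\rho\le 2$ holds, then $X$ is projective.
\end{lemma}

\begin{proof}
For a maximal face $I$, the classes of the $D_i$ with $i\notin I$ form a
basis of the space of real divisor classes. Let $\gamma_I$ be the open
cone of their positive combinations. Given two maximal faces $I$ and
$J$, choose a linear form $\ell$ such that $\ell(v_i)$ is positive on
$I\setminus J$, zero on $I\cap J$ and negative on $J\setminus I$. Set
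$a_i:=0$ on $I$ and $a_i:=-\ell(v_i)$ on $J\setminus I$, and take the
remaining $a_i$ large. The representatives $(a_i)$ and $(a_i+\ell(v_i))$
show that the class of $D_a$ lies in $\gamma_I\cap\gamma_J$.

By completeness, the $v_i$ satisfy a relation with all coefficients
positive, so the effective cone is pointed. In a cross section of it,
the $\gamma_I$ are points or open intervals, and they meet pairwise.
Hence they have a common element $D$. Given $m\ge 0$, take a maximal
face $I\supset\supp\nu(\pi(m))$ and represent $D$ by an $a\ge 0$ that
vanishes precisely on $I$. Then $D\cdot c(m)=\bangle{a,m}$ is positive
unless $\supp(m)\subset I$. By Lemma~\ref{mori}, the class $D$ is ample.
\end{proof}

Repeating one of the classes $D_i$ does not change the cones $\gamma_I$,
but it raises the dimension. On the level of fans this is Ewald's
canonical extension~\cite{Ew}.

\begin{construction}
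\label{doubling}
In the lattice $N\oplus\ZZ$ consider the primitive vectors
$$
v'_0 := (0,1), \qquad v'_1 := (v_1,-1), \qquad
v'_i := (v_i,0) \quad\text{for } 2\le i\le r.
$$
For $m\ge 0$ in $\RR^{r+1}$, set
$\overline{m}:=(\min(m_0,m_1),m_2,\ldots,m_r)$. Declare $\supp(m)$ to be
a face if $\supp(\overline{m})$ is a face of $\Delta$. We say that these
data arise by {\em doubling\/} $v_1$.
\end{construction}

\begin{proposition}
\label{doublingprop}
Construction~\ref{doubling} defines a complete simplicial toric variety
$X'$ of dimension $n+1$. The map $\imath\colon\RR^r\to\RR^{r+1}$ that
repeats the first coordinate restricts to an isomorphism
$N_1(X)\to N_1(X')$ with
$$
\imath(\NE(X)) = \NE(X'), \qquad \imath(\Prim(X)) = \Prim(X'),
$$
and it maps the primitive relations of $X$ onto those of $X'$. If
$\Sigma$ has precisely one singular maximal cone and this cone contains
$v_1$, then the new fan has precisely one singular maximal cone, of the
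same multiplicity.
\end{proposition}

\begin{proof}
Every $m\ge 0$ in $\RR^{r+1}$ has a unique presentation
$m=\imath(\overline{m})+se_0+te_1$ with $s,t\ge 0$ and $st=0$. Its image
in $N_\RR\oplus\RR$ is
$$
\pi'(m) \; = \; (\pi(\overline{m})+tv_1,\; s-t).
$$
Thus prescribing $\pi'(m)$ amounts to prescribing $s$, $t$ and
$\pi(\overline{m})$. Lemma~\ref{fanchar} shows that we obtain a complete
simplicial fan, and we see that $c(m)=\imath(c(\overline{m}))$ holds.
The kernel of $\pi'$ is $\imath(\ker\pi)$, and the minimal non-faces are
the supports of the $\imath(e_P)$, where $P$ is a primitive collection
of $\Delta$. Together with Lemma~\ref{mori}, this gives the statements
on curve classes.

The new maximal faces are the sets $I\cup\{0\}$, where $I\in\Delta$ is
maximal, and the sets $I\cup\{1\}$, where $I\in\Delta$ is maximal and
$1\notin I$. In both cases, expansion along the last coordinate shows
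that the multiplicity is that of $I$.
\end{proof}

\section{Effective divisor classes}
\label{sec:2}

In this section we prove the positive results. As before, $X$ is a
complete simplicial toric variety of dimension $n$. We state the results
first and give the proofs at the end of the section.

\begin{theorem}
\label{effective}
Let $D$ be an effective real divisor class on $X$.
\begin{enumerate}
\item The class $D$ is ample if and only if $D\cdot r_P>0$ holds for all
primitive collections $P$.
\item Suppose $n\le 3$. Then $D$ is nef if and only if $D\cdot r_P\ge 0$
holds for all primitive collections $P$.
\end{enumerate}
\end{theorem}

The first part gives a projectivity criterion. It also gives a short
proof of the theorem of Batyrev, Cox and von Renesse in our setting.

\begin{corollary}
\label{projective}
The variety $X$ is projective if and only if some effective class is
positive on all primitive relations. In this case $\Prim(X)=\NE(X)$
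holds.
\end{corollary}

The dual of the effective cone is the cone $\Mov(X)$ of all
$c\in N_1(X)$ with $c\ge 0$. Dualizing the second part of the theorem,
we obtain the following substitute for the conjecture.

\begin{corollary}
\label{threefolds}
If $n\le 3$ holds, then we have $\NE(X)=\Prim(X)+\Mov(X)$.
\end{corollary}

Let us prepare the proofs. The first step is to choose a representative
of $D$ adapted to a given point of $N_\RR$.

\begin{lemma}
\label{adapted}
Let $D$ be an effective class and $x\in N_\RR$. Then $D$ has a
representative $D_b$ with $b\ge 0$ and $x\in\cone(v_i;\; b_i=0)$.
\end{lemma}

\begin{proof}
Represent $D$ by some $a\ge 0$, and minimize $\bangle{a,m}$ over all
$m\ge 0$ with $\pi(m)=x$. This linear program is feasible and bounded
below, so it has an optimal solution $m$. By duality there is a linear
form $\ell$ with $b_i:=a_i-\ell(v_i)\ge 0$ and $b_im_i=0$ for all $i$.
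\end{proof}

\begin{definition}
For $A\subset\{1,\ldots,r\}$, let $\Sigma_A$ be the fan of all cones
belonging to faces $I\subset A$, and let $U_A$ be its support. We call
$A$ {\em closed\/} if $\pi(e_P)\in U_A$ holds for every primitive
collection $P\subset A$.
\end{definition}

The next lemma is the only place where the dimension enters. It is a
spherical relative of the classical fact that a simple polygon with more
than three vertices has a diagonal.

\begin{lemma}
\label{convex}
Let $n=3$, and let $A$ be closed. Then $U_A=\cone(v_i;\; i\in A)$ holds.
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Write $U:=U_A$ and
$C:=\cone(v_i;\; i\in A)$. We call the $v_i$ with $i\in A$ vertices and
the two-dimensional cones of $\Sigma_A$ edges. A set all of whose proper
subsets are faces is either a face or a primitive collection. Hence
closedness gives:
\begin{itemize}
\item[(a)] the sum of two distinct vertices lies in $U$;
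\item[(b)] the sum of three vertices that are pairwise joined by edges
lies in $U$.
\end{itemize}

Fix a vertex $v$, and let $p\colon N_\RR\to N_\RR/\RR v$ be the
projection. The cones $p(\sigma)$ with $v\in\sigma\in\Sigma$ form a
complete fan in this plane. Let $L$ be the union of those with
$\sigma\in\Sigma_A$. On the open set $O_v$ of all points whose normal
form involves $v$, we have
\begin{equation}
\label{local}
U\cap O_v \; = \; p^{-1}(L)\cap O_v.
\end{equation}
By a {\em gap\/} we mean a connected component of the complement of $L$
in the plane.

\medskip
\noindent
{\em Claim.} We have $p(U)\subset L$.
\medskip

Assume that $p(U)$ meets a gap $G$. We work on the sphere of rays in
$N_\RR$. For any direction $\theta$ in $G$, let $H_\theta$ be the open
half great circle from $v$ to $-v$ that projects to~$\theta$.
By~(\ref{local}), an initial arc of $H_\theta$ misses $U$. So, if
$H_\theta$ meets $U$ at all, there is a first point $q(\theta)$ of
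$H_\theta\cap U$.

This point is not a vertex $z$, for otherwise $v+z$ would be an earlier
point of $H_\theta\cap U$ by~(a). Nor is it interior to a
three-dimensional cone of $\Sigma_A$. Hence it lies in the relative
interior of an edge $\varepsilon(\theta)$. The plane of this edge does
not contain $v$, since otherwise the edge would contain an arc of
$H_\theta$ around $q(\theta)$.

For an edge $\varepsilon$, let $G_\varepsilon$ be the set of directions
$\theta$ in $G$ for which $\varepsilon(\theta)$ is defined and equals
$\varepsilon$. This set is open. Indeed, let $\theta\in G_\varepsilon$.
Then $H_\theta$ crosses $\varepsilon$ transversally, and a
three-dimensional cone of $\Sigma_A$ containing $\varepsilon$ can lie
only on the far side. Outside $O_v$, the arc from $v$ to $q(\theta)$ has
positive distance from all cones of $\Sigma_A$ that do not contain
$\varepsilon$. Together with~(\ref{local}), this shows that nearby
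directions also meet $U$ first in the relative interior of
$\varepsilon$.

The set $G_\varepsilon$ is also closed among the directions in $G$. If
$\theta$ is a limit of members of $G_\varepsilon$, then it lies in
$p(\varepsilon)$. So $H_\theta$ meets $U$, and $\theta$ belongs to one
of the open sets $G_{\varepsilon'}$. These sets are pairwise disjoint,
which forces $\varepsilon'=\varepsilon$.

By connectedness, all directions in $G$ belong to a single
$G_\varepsilon$. In particular we have $G\subset p(\varepsilon)$. So $G$
is a sector of angle less than $180^\circ$, bounded by the rays through
$p(y)$ and $p(z)$ for two vertices $y,z$ joined to $v$ by edges.
Moreover, there are real numbers $\alpha,\beta$ with
$$
y-\alpha v \; \in \; \varepsilon, \qquad z-\beta v \; \in \; \varepsilon.
$$
If $\alpha$ were negative, then $\varepsilon$ would meet the relative
interior of $\cone(v,y)$ and hence be equal to this edge, contrary to
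$v\notin\varepsilon$. Thus $\alpha\ge 0$, and likewise $\beta\ge 0$. For
the direction $\theta$ of $p(y+z)$, the point $q(\theta)$ is represented
by $y+z-(\alpha+\beta)v$. Therefore
\begin{equation}
\label{before}
y+z-\gamma v \; \notin \; U \qquad\text{for all } \gamma<\alpha+\beta.
\end{equation}
Now~(a) gives $\alpha=\beta=0$. So $\varepsilon=\cone(y,z)$ holds,
and~(b) gives $v+y+z\in U$. This contradicts~(\ref{before}) for
$\gamma=-1$ and proves the claim.

\medskip

If a gap of angle less than $180^\circ$ existed, bounded by $p(y)$ and
$p(z)$, then it would contain $p(y+z)$, contrary to~(a) and the claim.
So every gap has angle at least $180^\circ$, and hence $L$ is convex.
The claim now yields $C\subset p^{-1}(L)$, and~(\ref{local}) gives
$U\cap O_v=C\cap O_v$.

The sets $O_v$, where $v$ runs through the vertices, cover
$U\setminus\{0\}$. Thus $U\setminus\{0\}$ is open and closed in
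$C\setminus\{0\}$. The latter set is connected unless $C$ is a line, and
in that case $U=C$ is obvious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}~(i)]
The condition is necessary by Lemma~\ref{mori}. For the converse, let
$m\ge 0$ with $c(m)\ne 0$, and set $x:=\pi(m)$. Take $b$ as in
Lemma~\ref{adapted}, and set $A:=\{i;\; b_i=0\}$. For a primitive
collection $P\subset A$ we would have
$$
D\cdot r_P \; = \; -\bangle{b,\nu(\pi(e_P))} \; \le \; 0.
$$
So $A$ contains no primitive collection, which means that it is a face.
It follows that $\supp\nu(x)\subset A$ holds, whereas $\supp(m)$ is not
contained in $A$. We obtain $D\cdot c(m)=\bangle{b,m}>0$, and
Lemma~\ref{mori} shows that $D$ is ample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{projective}]
The first assertion follows from Theorem~\ref{effective}~(i). For the
second, let $H$ be ample, and let $D$ be any class that is nonnegative
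on all $r_P$. Let $t\ge 0$ be minimal such that $D+tH$ is nef. If $t>0$,
then $D+tH$ is effective and positive on all $r_P$. So it is ample,
contrary to the minimality of $t$. Hence $D$ is nef, and duality gives
$\Prim(X)=\NE(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}~(ii)]
Again only sufficiency needs a proof. Complete toric varieties of
dimension at most two are projective, so by Corollary~\ref{projective}
we may assume $n=3$. Given $m\ge 0$, take $x$, $b$ and $A$ as in the
proof of part~(i). For every primitive collection $P\subset A$ we have
$$
0 \; \le \; D\cdot r_P \; = \; -\bangle{b,\nu(\pi(e_P))},
$$
and therefore $\supp\nu(\pi(e_P))\subset A$. Thus $A$ is closed.
Lemma~\ref{convex} gives $x\in U_A$, and we conclude
$D\cdot c(m)=\bangle{b,m}\ge 0$.
\end{proof}

\section{Constructing counterexamples}
\label{sec:3}

The aim of this section is to prove the following result.

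\begin{theorem}
\label{main}
Let $n$ and $\rho$ be positive integers.
\begin{enumerate}
\item There is a complete simplicial toric variety $X$ of dimension $n$
and Picard number $\rho$ with $\Prim(X)\ne\NE(X)$ if and only if
$n\ge 3$ and $\rho\ge 3$ hold.
\item For $n\ge 3$ and $\rho=3$ one can choose $X$ such that $\Prim(X)$
is a plane, $\NE(X)$ is a half space, and the only singularity of $X$ is
one point of type $\frac12(1,\ldots,1)$.
\end{enumerate}
\end{theorem}

Our basic fans have the combinatorial type of an octahedron. We obtain
them from the partition theorem of Samelson, Thrall and
Wesler~\cite{SaThWe}.

\begin{construction}
\label{octahedron}
Let $M$ be a rational $3\times 3$ matrix whose principal minors are all
positive. With indices in $\ZZ/3$, set
$$
u_i \; := \; e_i, \qquad w_i \; := \; -\sum_j M_{ij}e_j,
$$
and let $N\subset\QQ^3$ be the lattice generated by these six vectors.
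The partition theorem says that every point of $\RR^3$ is uniquely a
nonnegative combination of the $u_i$ and $w_i$ that involves at most one
vector from each pair $\{u_i,w_i\}$. Provided that the six vectors are
primitive in $N$, Lemma~\ref{fanchar} gives a complete simplicial toric
threefold $X(M)$ of Picard number three. Its primitive collections are
the three pairs.
\end{construction}

We denote the three primitive relations by $r_i$, and we write $[v]$ for
the basis vector of $\RR^r$ belonging to a ray generator $v$. Since
$K_X=-\sum D_i$ holds, the number $-K_X\cdot c$ is the sum of the
coordinates of $c$.

\begin{proposition}
\label{prism}
Let $X_1:=X(M)$ be given by $w_i=-e_i-e_{i+1}$, and let $K$ be its
canonical divisor. Then the only singularity of $X_1$ is one point of
type $\frac12(1,1,1)$, and we have
$$
\Prim(X_1) = \{c;\; K\cdot c=0\}, \qquad
\NE(X_1) = \{c;\; K\cdot c\le 0\}.
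$$
\end{proposition}

\begin{proof}
The proper principal minors of $M$ are equal to one, and $\det(M)=2$. We
have $N=\ZZ^3$, and the principal minors are the multiplicities of the
maximal cones. So $\cone(w_1,w_2,w_3)$ is the only singular maximal
cone. It contains the lattice point $\frac12(w_1+w_2+w_3)$, which gives
the type of the singularity.

We have $u_i+w_i=-e_{i+1}=w_{i+1}+u_{i+2}$, and the last expression is a
normal form. Hence
$$
r_i \; = \; [u_i]+[w_i]-[w_{i+1}]-[u_{i+2}].
$$
These classes have $K\cdot r_i=0$, any two of them are linearly
independent, and their sum is zero. So they generate the plane
$K^\perp$ as a cone.

Next we show that $-K$ is nef. Put $s:=x_1+x_2+x_3$, and consider the
five linear forms $s$, $-s/2$ and $s-3x_{i+1}$. They are at most one on
all six generators. They equal one on $\{u_1,u_2,u_3\}$, on
$\{w_1,w_2,w_3\}$ and on
$$
F_i \; := \; \{u_i,\,w_i,\,w_{i+1},\,u_{i+2}\},
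$$
respectively. The generators of any maximal cone lie in one of these
five sets. Thus the piecewise linear function of $-K$ is the maximum of
the five forms, and so it is convex.

Finally, $m:=[u_1]+[w_1]+[u_2]$ satisfies $\pi(m)=0$. So $m=c(m)$ lies
in $\NE(X_1)$, and $K\cdot m=-3$. Hence $\NE(X_1)$ is the asserted half
space.
\end{proof}

\begin{remark}
The failure does not depend on summing the members of a primitive
collection with equal weights. On $X_1$ we have
$c(\lambda[u_i]+\mu[w_i])=\min(\lambda,\mu)\,r_i$ for all
$\lambda,\mu>0$. So the weighted primitive relations generate the same
plane.
\end{remark}

The second example shows that effectivity cannot be omitted in
Theorem~\ref{effective}~(i).

\begin{proposition}
\label{twisted}
Let $X_2:=X(M)$ be given by $w_i=-\frac17(3e_i+6e_{i+1}-2e_{i+2})$. Then
the primitive relations form a basis of $N_1(X_2)$ and satisfy
$K_{X_2}\cdot r_i=2$. However, the only nef class on $X_2$ is zero, that
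is, $\NE(X_2)=N_1(X_2)$.
\end{proposition}

\begin{proof}
The principal minors of size one and two are equal to $3/7$, and
$\det(M)=1$. The lattice is $N=\ZZ^3+\ZZ\cdot\frac17(1,2,4)$. An element
of $N$ with one integral coordinate lies in $\ZZ^3$, so the $u_i$ are
primitive. The $w_i$ are primitive because $7N\subset\ZZ^3$ holds and
$7w_i$ is primitive in $\ZZ^3$. We compute
$$
u_i+w_i \; = \; \tfrac17(4e_i-6e_{i+1}+2e_{i+2})
\; = \; 2w_{i+1}+2u_{i+2}.
$$
Hence $r_i=[u_i]+[w_i]-2[w_{i+1}]-2[u_{i+2}]$, and
$K_{X_2}\cdot r_i=2$. A relation $\sum\lambda_ir_i=0$ gives
$\lambda_{i+1}=2\lambda_i$ for all $i\in\ZZ/3$, so it is trivial.

The sum of the $r_i$ is $-(1,\ldots,1)$. A nef class has a
representative $D_a$ with $a\ge 0$, and
$0\le D_a\cdot(r_1+r_2+r_3)=-\sum a_j$ forces $a=0$.
\end{proof}

To raise the Picard number, we subdivide a suitable edge of the prism.

\begin{proposition}
\label{subdivide}
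For every $k\ge 1$ there is a complete simplicial toric threefold $Y$ of
Picard number $3+k$ with $\Prim(Y)\ne\NE(Y)$.
\end{proposition}

\begin{proof}
We keep the notation of Proposition~\ref{prism}. Let $\varphi$ be the
piecewise linear function of $-K$. It is convex and not linear, and it
is linear on each $\cone(F_i)$. Let $Y$ arise from $X_1$ by the
successive star subdivisions at the primitive vectors
$$
z_j \; := \; u_1+jw_2, \qquad 1\le j\le k,
$$
and put $z_0:=u_1$ and $z_{k+1}:=w_2$. For $1\le j\le k$, the neighbours
of $z_j$ in the new fan are $z_{j-1}$, $z_{j+1}$, $u_3$ and $w_3$.
Neither $z_{j-1},z_{j+1}$ nor $u_3,w_3$ are neighbours of each other. So
a set of pairwise neighbouring generators that contains a new generator
is a face. The same holds for a set of pairwise neighbouring old
generators, since it is an old face not containing $\{u_1,w_2\}$. Thus
all primitive collections of $Y$ are pairs.

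Each of these pairs lies in some $\cone(F_i)$. This is clear for
$\{u_i,w_i\}$. Any other one contains some $z_j$ with $0\le j\le k+1$.
This vector lies in both $\cone(F_1)$ and $\cone(F_2)$, and every
generator lies in at least one of these two cones.

Consequently, the divisor on $Y$ with the piecewise linear function
$-\varphi$ has degree zero on all primitive relations. It is not nef,
because $-\varphi$ is not convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n\le 2$ holds, then $X$ is projective, and by Lemma~\ref{ranktwo}
the same is true if $\rho\le 2$. In both cases
Corollary~\ref{projective} gives $\Prim(X)=\NE(X)$.

For $n=3$ and any $\rho\ge 3$, Propositions~\ref{prism}
and~\ref{subdivide} provide counterexamples. By
Proposition~\ref{doublingprop}, doubling a generator $n-3$ times gives
counterexamples of dimension $n$ with the same Picard number.

For~(ii), start with $X_1$, and at each step double a generator of the
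singular maximal cone. The cones $\Prim$ and $\NE$ remain a plane and a
half space, and there remains precisely one singular maximal cone, of
multiplicity two. The singular locus is closed and invariant, and it
contains only one torus fixed point. Since a complete toric variety of
positive dimension has at least two fixed points, the singular locus is
a single point. An isolated simplicial toric singularity of multiplicity
two is of type $\frac12(1,\ldots,1)$.
\end{proof}

\begin{remark}
The singular point in Theorem~\ref{main}~(ii) cannot be avoided. By a
theorem of Kleinschmidt and Sturmfels~\cite{KlSt}, every smooth complete
toric variety of Picard number at most three is projective.
\end{remark}

\section{Fano and weak Fano criteria}
\label{sec:4}

In this section we specialize to the anticanonical divisor. The
{\em degree\/} of a primitive collection $P$ is $-K_X\cdot r_P$. For
projective $X$, the divisor $-K_X$ is ample if and only if all degrees
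are positive, and it is nef if and only if all degrees are nonnegative.
These criteria underlie the classification results of
Batyrev~\cite{Ba2} and Sato~\cite{Sa}. As $-K_X$ is always effective,
Theorem~\ref{effective} has the following consequence.

\begin{corollary}
\label{fano}
Let $X$ be a complete simplicial toric variety.
\begin{enumerate}
\item If all primitive collections have positive degree, then $X$ is
projective and $-K_X$ is ample.
\item If $\dim(X)\le 3$ and all primitive collections have nonnegative
degree, then $-K_X$ is nef.
\end{enumerate}
\end{corollary}

Finally, we show that the bound on the dimension is sharp. The same
example shows that Theorem~\ref{effective}~(ii) and
Corollary~\ref{threefolds} fail in every dimension $n\ge 4$.

\begin{example}
\label{fourfold}
In $\ZZ^3\oplus\ZZ$, with $i\in\ZZ/3$, consider the primitive vectors
$$
u_i := (e_i,2), \qquad w_i := (-e_i-e_{i+1},2), \qquad
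y := (0,1), \qquad z := (0,-1).
$$
Take as faces the sets that contain none of the four pairs $\{u_i,w_i\}$
and $\{y,z\}$. Normal forms exist and are unique: the first three
coordinates of a point determine the coefficients of the $u_i$ and $w_i$
as for $X_1$, and the last coordinate then determines those of $y$ and
$z$. So Lemma~\ref{fanchar} gives a complete simplicial toric
fourfold~$X$. Its primitive relations are
$$
u_i+w_i \; = \; w_{i+1}+u_{i+2}, \qquad y+z \; = \; 0,
$$
of degrees $0,0,0$ and $2$. On the other hand, Lemma~\ref{mori} shows
that
$$
c([u_1]+[w_1]+[u_2]) \; = \; [u_1]+[w_1]+[u_2]-6[y]
$$
lies in $\NE(X)$, and $-K_X$ has degree $-3$ on this class. Hence the
effective divisor $-K_X$ is nonnegative on all primitive relations, but
it is not nef.

For $n=4+k$, apply Construction~\ref{doubling} $k$ times, each time to a
copy of $y$. By Proposition~\ref{doublingprop}, the degrees of the
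primitive collections become $0,0,0$ and $2+k$, and the above class
becomes an effective class of anticanonical degree $-3-6k$.
\end{example}

\end{document}
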